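\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sh}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}

\begin{document}

\title[A Wiener test for annihilating random walks]{A Wiener test for the recurrence of annihilating random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, the initial configurations from which annihilating simple random walks on $\Z^d$ visit the origin at arbitrarily large times. This solves the recurrence problem of Erd\H{o}s and Ney, in continuous time, for arbitrary initial conditions.
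\end{abstract}


\maketitle

\section{\bf Introduction}

Place one particle at each site of a set $A\subset\Z^d$. Let the particles perform independent simple random walks, and remove any two of them that meet. The resulting process is known as \emph{annihilating random walks}. It is the basic lattice model of a reaction limited by diffusion. On the line, it also describes the domain walls of the voter model and of the Ising chain at zero temperature.

Since particles are only destroyed, the system becomes more and more dilute, and one wants to know whether it dies out locally. The problem of Erd\H{o}s and Ney~\cite{EN} is to decide, given the initial positions, whether the origin is visited infinitely often. They worked on $\Z$, in discrete time, and showed that the answer depends on these positions. The dependence is not monotone: on $\Z$, one particle returns forever, while two particles eventually kill each other.

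\medskip

Erd\H{o}s and Ney conjectured that the origin is visited a.s.\ when all the other sites are initially occupied. This was proved by Lootgieter~\cite{Lo} and, in continuous time, by Schwartz~\cite{Sc}. On $\Z^d$, sufficient conditions for recurrence were given by Griffeath~\cite{Gr78} and Arratia~\cite{Ar83}. Arratia's theorem holds for a general step distribution and requires, loosely speaking, that the initial configuration have no arbitrarily large holes. Later results concern homogeneous initial conditions, for two-type annihilation~\cite{CRS} or for coalescence on graphs~\cite{BFGJK,FHJ}. To our knowledge, no necessary and sufficient condition on $A$ has been given.

\medskip

We obtain such a condition for the simple random walk in continuous time (Theorem~\ref{th-main}). For $d\geq3$, the system is recurrent if and only if a \emph{single} random walk visits $A$ infinitely often, that is, if and only if $A$ passes Wiener's test. For $d\leq2$, parity matters: the system dies out locally if and only if the points of $A$ can be joined in pairs by paths whose union is thin at infinity. On the line, thin means that $\sum 1/|x|$ converges, and the proof is short. The plane is the delicate case. There, thinness is a Wiener condition for the kernel $1/\log|x|$. As a by-product, we prove the Erd\H{o}s--Ney conjecture on every infinite connected graph of bounded degree (Proposition~\ref{pr-graph}).

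\medskip

To prove transience, we dominate the process by an auxiliary system, the \emph{coalescing random walks}, which we control by a capacity, one scale at a time. To prove recurrence, we hide independent fair bits in the dynamics. Changing one bit adds a pair of particles modulo~2. If such a pair reaches the origin, then the original system is there with probability $1/2$.

\medskip

Several of our tools come from earlier work. The coupling of annihilating and coalescing walks, and the description of particles on $\Z$ as walls, are classical~\cite{Gr79,Ar81}; see~\cite{CM} for both in discrete time. The computation of capacities along a tree of cubes follows~\cite{Ly,PP}, and our second moment is that of the Martin capacity~\cite{BPP}. The planar estimates of Corollary~\ref{co-ball} and Lemma~\ref{le-four} are variants of results in~\cite{BCG,CG}. Resampling arguments for the recurrence of annihilating systems appear in~\cite{CRS}. Growing clusters until they become even is a device from the decoding of topological codes~\cite{BH}.

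\section{\bf Annihilating random walks}

Distances refer to the sup norm $|\cdot|$, and $B(x,s)=\{y\in\Z^d : |y-x|\leq s\}$. Neighbours and paths are those of the nearest-neighbour lattice. The letters $c,C$ denote positive constants which depend only on $d$ and on their subscripts. We write $f\asymp f'$ if $cf\leq f'\leq Cf$.

For each ordered pair $(x,y)$ of neighbours, draw \emph{arrows} from $x$ to $y$ at the times of an independent Poisson process of rate $1/(2d)$. An arrow is said to lie in a set if its tail does. The \emph{walker} started from a point of space-time follows all the arrows it meets. Let $X^x_t$ be the position at time $t$ of the walker started from $(x,0)$. Walkers are simple random walks of rate 1, which are independent until they meet and stay together afterwards. A.s., only finitely many of the $X^x$ visit a given site before a given time. The annihilating and the coalescing random walks started from $A$ are
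\[
\eta^A_t=\bigl\{y : \#\{x\in A : X^x_t=y\}\text{ is odd}\bigr\},\qquad \xi^A_t=\{X^x_t : x\in A\}.
\]
They satisfy
\begin{equation}\label{eq-add}
\eta_t^A\subset\xi^A_t,\qquad \eta_t^{A\triangle A'}=\eta^A_t\,\triangle\,\eta^{A'}_t,\qquad \xi_t^{A\cup A'}=\xi_t^A\cup\xi_t^{A'}.
\end{equation}

\begin{defi}
The configuration $A$ is \emph{recurrent} if, a.s., every site belongs to $\eta^A_t$ for arbitrarily large $t$. It is \emph{transient} if, a.s., no site does.
\end{defi}

\begin{lemm}\label{le-01}
Every configuration is either recurrent or transient.
\end{lemm}

\begin{proof}
Let $F_x$ be the event that $x$ is occupied at arbitrarily large times. If $x$ is occupied at a stopping time, then a given neighbour is occupied within one unit of time with conditional probability at least $c$. So the events $F_x$ are a.s.\ equal.

Resample the arrows in a bounded region of space-time, ending at time $s$. Only finitely many of the $X^x_s$ change. Thus $\eta^A_s$ changes by a finite set of even cardinality, which then evolves as annihilating walks by~\eqref{eq-add}. This set eventually disappears if $d\leq2$, and eventually leaves the origin for good if $d\geq3$. Hence $\one_{F_0}$ is a.s.\ unchanged, and Kolmogorov's zero-one law applies.
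\end{proof}

We collect the known estimates that will be used; see~\cite{LL,Sp} for those on random walks. The transition probabilities $P_t$ of a walker satisfy, for $t\geq1$ and $\gamma,\lambda>0$,
\begin{equation}\label{eq-heat}
P_t(x)\leq C_\gamma t^{-d/2}\bigl(1+|x|/\sqrt t\bigr)^{-\gamma},\qquad P_t(x)\geq c_\lambda t^{-d/2}\ \text{ if }|x|\leq\lambda\sqrt t .
\end{equation}
A walker moves by more than $r$ before time $t$ with probability at most $C\exp(-c\min(r,r^2/t))$. We use this bound without further mention.

For $d=2$, let $q_t(x)=\P(X^0_t\neq X^x_t)$. It is also the probability that a walker started from $x$ avoids the origin up to time $2t$. Uniformly in $x\neq0$,
\begin{align}
q_t(x)&\asymp\min\bigl(1,\log(2+|x|)/\log t\bigr) &&\text{for } t\geq2,\label{eq-q1}\\
q_t(x)&=\min\bigl(1,2\log|x|/\log t\bigr)+o(1) &&\text{as } t\to\infty.\label{eq-q2}
\end{align}
The second estimate is due to Erd\H{o}s and Taylor~\cite{ET}. Moreover, for $x\neq0$,
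\begin{equation}\label{eq-q3}
b(x):=\lim_{t\to\infty}q_t(x)\log t=2\log|x|+O(1),
\end{equation}
and we set $b(0)=0$. Finally, let $\theta_t=\P(0\in\xi^{\Z^d}_t)$. By Bramson and Griffeath~\cite{BG}, for $t\geq2$,
\begin{equation}\label{eq-BG}
\theta_t\leq C(\log t)/t\quad(d=2),\qquad \theta_t\leq C/t\quad(d\geq3).
\end{equation}
By Arratia~\cite[Lemma 1]{Ar81}, two distinct sites both belong to $\xi_t^{\Z^d}$ with probability at most $\theta_t^2$. A union bound, whose total is $C\rho^{5/2}\rho^{1/4}(\log\rho)^2\rho^{-3}$, gives the next lemma.

\begin{lemm}\label{le-isol}
Let $d=2$, $\rho\geq2$ and $t=\rho^{3/2}$. The probability that a given ball of radius $2\rho^{5/4}$ contains two distinct points of $\xi^{\Z^2}_t$ at distance at most $\rho^{1/8}$ is at most $C\rho^{-1/5}$.
\end{lemm}

\section{\bf Statement of the main result}

\subsection{Thin sets}
For $d\geq2$, define a kernel $g$ and a sequence of scales $(r_n)_{n\geq0}$ by
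\[
g(r)=\frac1{\log(2+r)},\quad r_n=2^{8^n}\quad(d=2),\qquad\qquad g(r)=(1+r)^{2-d},\quad r_n=2^n\quad(d\geq3).
\]
We write $g(x)$ for $g(|x|)$. Note that $g(2r)\asymp g(r)$, and that $g\asymp g(r_n)$ on the shell $\Sh_n=\{x : r_n\leq|x|<r_{n+1}\}$. The \emph{energy} of a measure and the \emph{capacity} of a finite set are
\[
\cE(\mu)=\sum_{x,y}g(x-y)\mu(x)\mu(y),\qquad \Cp(K)=\max_\mu\,1/\cE(\mu),
\]
where the maximum is over probability measures on $K$, and $\Cp(\varnothing)=0$.

\begin{defi}
A set $U\subset\Z^d$ is \emph{thin} if
\[
\sum_{x\in U}\frac1{1+|x|}<\infty\quad(d=1),\qquad\qquad\sum_{n\geq0}g(r_n)\Cp(U\cap\Sh_n)<\infty\quad(d\geq2).
\]
A \emph{thin pairing} of $A$ is a partition of $A$ into pairs, with a path joining the two points of each pair, such that the union of the paths is thin.
\end{defi}

We need two facts about energies. Call \emph{$k$-cube} a set $\Z^d\cap r_k(z+[0,1)^d)$ with $z\in\Z^d$, and set $a_k(\mu)=\sum_Q\mu(Q)^2$, the sum being over the $k$-cubes. Then
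\begin{equation}\label{eq-energy}
\cE(\mu)\asymp\sum_{k\geq0}g(r_k)\,a_k(\mu).
\end{equation}
Indeed $g(x)\asymp\sum_{k:\,r_k>|x|}g(r_k)$, and the $\mu\otimes\mu$-measure of $\{|x-y|<r_k\}$ lies between $a_k(\mu)$ and $3^da_k(\mu)$. Next, if $d=2$ and $K$ has $n\geq1$ points, then
\begin{equation}\label{eq-spread}
\frac1n\sum_{y\in K}g(y-z)^2\leq Cg(n)^2\qquad\text{for all }z,
\end{equation}
because at most $C\sqrt n$ points are within distance $n^{1/4}$ of $z$. In particular, $\Cp(K)\geq c\log n$.

\subsection{The criterion}

\begin{theo}\label{th-main}
Let $A\subset\Z^d$.
\begin{itemize}
\item For $d\geq3$, the configuration $A$ is transient if it is thin, and recurrent otherwise.
\item For $d\leq2$, it is transient if it has a thin pairing, and recurrent otherwise.
\end{itemize}
\end{theo}

\begin{coro}\label{co-main}
For $d\geq3$, the following are equivalent: $A$ is recurrent; a.s., $\xi^A_t$ contains the origin for arbitrarily large $t$; a.s., a simple random walk visits $A$ at arbitrarily large times.

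For $d=2$, the configuration $A$ is recurrent as soon as $|A\cap B(0,R)|\geq R^\varepsilon$ for some $\varepsilon>0$ and arbitrarily large $R$.
\end{coro}

\begin{proof}
For $d\geq3$, the kernel $g$ is comparable to the Green function. By Wiener's test~\cite{IM}, the walk visits $A$ at arbitrarily large times exactly when $A$ is not thin. The claim on $\xi^A$ follows from~\eqref{eq-add} and Proposition~\ref{pr-high} below. For $d=2$, infinitely many shells $\Sh_n$ contain at least $r_n^{\varepsilon/2}$ points of $A$. By~\eqref{eq-spread}, no set containing $A$ is thin.
\end{proof}

For example, a coordinate axis is recurrent in $\Z^3$ and transient in $\Z^4$. The set made of the points $2^ke_1$ and $(2^k+1)e_1$, $k\geq1$, is recurrent for $d=2$ and for no other $d$. Indeed, in the plane, the uniform measure on the points $2^ke_1$ of $\Sh_n$ has energy $O(8^{-n})$. In the other dimensions, each dyadic shell contains at most two points.

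\medskip

After the estimates of Section~\ref{se-aux}, we prove transience in Section~\ref{se-trans} and recurrence in Section~\ref{se-rec}.

\section{\bf The auxiliary coalescing system}\label{se-aux}

In this section $d\geq2$. Set $p_j=1/(j+1)$ if $d=2$, and $p_j=2^{(2-d)j}$ if $d\geq3$.

\begin{lemm}\label{le-loss}
If $K$ has $n\geq1$ points and diameter at most $\lambda2^j$, then
\[
\E\,|\xi^K_{2\cdot4^j}|\leq n-c_\lambda(n-1)\min(1,np_j).
\]
\end{lemm}

\begin{proof}
Assume $n\geq2$, and set $t=4^j$ and $p=p_j$. Realize $\xi^K$ with $n$ independent walks, killing one of any two living walks that meet. Say that two of the independent walks are \emph{linked} if they coincide at some time in $[t,2t]$. Of two linked walks, at most one is alive at time $2t$.

Let $\Gamma=\int_0^tP_{2s}(0)\,ds$, so that $t^{1-d/2}/\Gamma\asymp p$. The mean time that two of the walks spend together during $[t,2t]$ is at least $c_\lambda t^{1-d/2}$. It is at most $\Gamma$ times the probability that they are linked. This probability is therefore at least $c_\lambda p$.

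Conversely, suppose that the initial difference of two independent walks has a law bounded by $Ct^{-d/2}$. Their mean time together during $2t$ units of time is at most $Ct^{1-d/2}$, so they meet within time $t$ with probability at most $Cp$. Apply this once at time $t$, and once more at the first of two meetings, when the third walk is independent of the other two. It follows that a given walk is linked to two other given walks with probability at most $Cp^2$.

In a group of $m$ walks, count the linked pairs which have no other link inside the group. These pairs are disjoint, and their mean number is at least $\binom m2(c_\lambda p-C(m-2)p^2)$. Take $m=\min(n,2+\lfloor\varepsilon/p\rfloor)$, with $\varepsilon$ small in terms of $\lambda$, and use $\lfloor n/m\rfloor$ disjoint groups. The mean number of killed walks is at least a constant, depending on $\lambda$, times $nmp\geq n\min(np,\varepsilon)$.
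\end{proof}

We now iterate the lemma. A \emph{dyadic cube of order $j$} is a set $\Z^d\cap2^j(z+[0,1)^d)$. Given a finite set $K$ and $\varepsilon\leq1/8$, define $M(Q)=|K\cap Q|$ for cubes of order 0. If $Q$ has order $j+1$, let $S$ be the sum of $M$ over its $2^d$ subcubes of order $j$, and set
\begin{equation}\label{eq-M}
M(Q)=S\quad\text{if }S<8,\qquad\qquad\frac1{M(Q)}=\frac1S+\varepsilon p_j\quad\text{if }S\geq8.
\end{equation}
At order $j$ we have $M\leq1/(\varepsilon p_j)$. Consequently $S/\kappa\leq M(Q)\leq S$, where $\kappa=2^d+1$. Fix $\gamma$ such that $(2/3)^\gamma\leq1/(2\kappa)$ and $2^\gamma\geq2^d\kappa$. Set $t_0=0$ and $t_{j+1}=t_j+2\cdot4^j$.

\begin{prop}\label{pr-count}
There exist $\varepsilon$ and $L$, depending only on $d$, such that for every $K$ and every dyadic cube $Q$ of order $j$,
\[
\E\,|\xi^{K\cap Q}_{t_j}|\leq M(Q),\qquad\E\sum_{x\in\xi^{K\cap Q}_{t_j}}\bigl(2^{-j}\dist(x,Q)\bigr)^\gamma\leq L\,M(Q).
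\]
\end{prop}

\begin{proof}
The case $j=0$ is clear. Assume the result at order $j$, and let $Q$ have order $j+1$. Write $\xi$ and $\xi'$ for $\xi^{K\cap Q}$ at times $t_j$ and $t_{j+1}$. By~\eqref{eq-add},
\[
\E|\xi|\leq S,\qquad\E\sum_{x\in\xi}\bigl(2^{-j}\dist(x,Q)\bigr)^\gamma\leq LS.
\]
For $u,v\geq0$ we have $((u+v)/2)^\gamma\leq(2u/3)^\gamma+(2v)^\gamma$. Take $u=2^{-j}\dist(x,Q)$, and let $2^jv$ be the displacement of the corresponding walker between $t_j$ and $t_{j+1}$. The second expectation at order $j+1$ is then at most $((2/3)^\gamma L+C_\gamma)S$. With $L=2\kappa C_\gamma$, this is at most $LS/\kappa\leq LM(Q)$.

Fix $\lambda$ with $L\lambda^{-\gamma}\leq1/(4\kappa)$. On average, at most $S/(4\kappa)$ points of $\xi$ are farther than $\lambda2^j$ from $Q$. The same holds for $\xi'$ and $\lambda2^{j+1}$. Using~\eqref{eq-BG} for the other points of $\xi'$, we get $\E|\xi'|\leq C_1/p_j+S/(4\kappa)$, where $C_1$ does not depend on $\varepsilon$. This gives $\E|\xi'|\leq M(Q)$ if $p_jS\geq2\kappa C_1$. The same conclusion is obvious if $S<8$.

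In the remaining case, it suffices to prove $\E|\xi'|\leq S(1-cp_jS)$ with $c$ independent of $\varepsilon$, and to take $\varepsilon\leq c$. Since $p_jS$ is bounded, this holds if $\E|\xi|\leq S/2$. Otherwise, let $n$ be the number of points of $\xi$ within $\lambda2^j$ of $Q$. Then $\E n\geq S/4$, so $\E(n-1)_+\geq S/8$. The function $\psi(u)=p_ju^2/(1+p_ju)$ is convex, increasing, and at most $u\min(1,p_ju)$. Lemma~\ref{le-loss} and Jensen's inequality give $\E|\xi'|\leq S-c\psi(S/8)\leq S-c'p_jS^2$.
\end{proof}

\begin{coro}\label{co-ball}
Let $d=2$, $s\geq1$ and $R\geq0$. With probability at least $1-Cg(R)/g(s)$, the walkers started from $B(x,s)$ stay in $B(x,R)$ up to time $R/2$ and have all coalesced by then.
\end{coro}

\begin{proof}
Cover $B(x,s)$ by four dyadic cubes of order $j\leq C\log(2+s)$, and let $K$ be one of them. Follow~\eqref{eq-M} along the cubes containing $K$. From order $i$ to order $i+1$, the quantity $1/M$ increases by $\varepsilon/(i+1)$ as long as $M\geq8$. So $M<8$ at some order $i\leq C(j+1)$. Hence $\E|\xi^{B(x,s)}_u|\leq32$ for $u=(2+s)^C$.

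The statement is trivial if $R<4u$. Otherwise, the probability that a walker leaves $B(x,R)$ is at most $CR^2e^{-cR}$. By the Markov property and~\eqref{eq-q1}, the probability that coalescence is incomplete is at most
\[
Cg(R)\;\E\sum_{y\in\xi_u^{B(x,s)}}\log(2+|y-X^x_u|)\leq Cg(R)\log u\leq Cg(R)/g(s).
\]
In the first inequality, the displacements larger than $u$ contribute $O(1)$ to the expectation.
\end{proof}

\section{\bf Thin configurations are transient}\label{se-trans}

\subsection{Dimension at least three}

\begin{prop}\label{pr-high}
If $d\geq3$ and $A$ is thin, then a.s.\ $0\notin\xi^A_t$ for all large $t$. In particular, $A$ is transient.
\end{prop}

\begin{proof}
Let $Q$ be a dyadic cube of order $n$ with $\dist(0,Q)\geq2^n$, and let $K\subset Q$ be non-empty. We first show that $M(Q)\leq C\Cp(K)$. For each dyadic cube $Q'$ meeting $K$, define a probability measure $\mu_{Q'}$ on $K\cap Q'$. At order 0 it is a Dirac mass. At higher orders it is the mixture of the measures of the subcubes, with weights proportional to $M$. At order $j$ we have
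\[
\sum_{k\leq j}p_ka_k(\mu_{Q'})\leq\frac{\alpha_j}{M(Q')},\qquad\text{where }\alpha_0=1/\varepsilon,\quad\alpha_{j+1}=\alpha_j+8p_j.
\]
Indeed, by induction, the left side at order $j+1$ is at most $\alpha_j/S+p_j$. This is at most $\alpha_{j+1}/M(Q')$ in both cases of~\eqref{eq-M}. The sequence $(\alpha_j)$ is bounded, and $\sum_{k>n}p_k\leq Cp_n\leq C/M(Q)$. So~\eqref{eq-energy} gives $\cE(\mu_Q)\leq C/M(Q)$, as claimed.

Now let $0\leq j\leq n$ and $t\in[t_{j+1},t_{j+2}]$. For any $Q'\subset Q$ of order $j$ and any $x$,
\[
2^{n-j}\leq(1+2^{-j}|x|)\bigl(1+2^{-j}\dist(x,Q')\bigr).
\]
The values $M(Q')$ add up to at most $\kappa^{n-j}M(Q)$. By~\eqref{eq-heat} and Proposition~\ref{pr-count},
\[
\P(0\in\xi^K_t)\leq\sum_{Q'}\E\sum_{x\in\xi_{t_j}^{K\cap Q'}}P_{t-t_j}(x)\leq C2^{-jd}(\kappa2^{-\gamma})^{n-j}M(Q)\leq C2^{-nd}M(Q).
\]
For $t\geq t_{n+2}$, the Markov property at time $t_n$ gives the bound $Ct^{-d/2}M(Q)$. Therefore
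\[
\int_{t_1}^\infty\P(0\in\xi^K_t)\,dt\leq Cg(r_n)\Cp(K).
\]
The shell $\Sh_{n+1}$ is covered by a bounded number of such cubes $Q$. Summing over $n$, we find that the total time during which $0\in\xi^A_t$ has finite mean. Whenever the origin is occupied, it remains so for one more unit of time with conditional probability at least $e^{-1}$. The result follows.
\end{proof}

\subsection{Split sites, and dimension one}\label{sse-split}
Let $d\leq2$. Say that $x$ is \emph{split} at time $t$ if $X^x_t\neq X^y_t$ for some neighbour $y$ of $x$. Let $V(K)$ be the event that, for some $x\in K$ and some $t$, the site $x$ is split at time $t$ and $X^x_t=0$.

Suppose that $A$ has a thin pairing, and let $U$ be the union of its paths. If $0\in\eta^A_t$, then some pair has exactly one of its two walkers at the origin. Along the path of this pair, there is a split site $x$ with $X^x_t=0$. Moreover, each site a.s.\ ceases to be split after a finite time. By the Borel--Cantelli lemma, \emph{$A$ is transient if $U$ is a union of finite sets $K_n$ with $\sum_n\P(V(K_n))<\infty$.}

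For $d=1$, let $\sigma$ be the meeting time of the walkers from $x\neq0$ and from a given neighbour. We have $\P(\sigma>t)\leq C/\sqrt t$, so $\E\min(\sigma,x^2)\leq C|x|$. By Doob's inequality, $X^x$ reaches the origin before time $\min(\sigma,x^2)$ with probability at most $C/|x|$. Thus $\P(V(\{x\}))\leq C/|x|$, and $A$ is transient.

\subsection{Dimension two}
Let $d=2$. Let $E_t(K)$ be the event that some site of the finite set $K$ is split at time $t$. It decreases with $t$. Set
\[
h(K)=\limsup_{T\to\infty}\;\P(E_T(K))\log T.
\]
The function $h$ is subadditive. The next lemma will show that a definite amount is lost in the subadditive bound.

\begin{lemm}\label{le-four}
If $r$ is large and the six distances between $x,y,x',y'$ lie in $[r^{1/8},r^9]$, then
\[
\liminf_{T\to\infty}\;\P\bigl(X^x_T\neq X^y_T,\ X^{x'}_T\neq X^{y'}_T\bigr)\log T\geq c\log r.
\]
\end{lemm}

\begin{proof}
Here $o(1)$ refers to $r\to\infty$. We first bring the six distances to the same scale. Suppose that they are at least $\rho\geq r^{1/8}$, and wait for a time $t=\rho^{2.2}$. By~\eqref{eq-q2}, each pair meets with probability at most $1/11+o(1)$. So, with probability at least $5/11-o(1)$, there is no meeting and the final distances are at least $\sqrt t/\log t\geq\rho^{1.05}$. Start from $\rho=r^{1/8}$ and repeat, until the duration $t$ of the last step is at least $r^{18}$. The number of steps does not depend on $r$. With probability at least $c$, no meeting has occurred and all the distances lie in $[\sqrt t/\log t,\sqrt t\log t]$.

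From such a position, run four independent walks $X,Y,X',Y'$. By~\eqref{eq-q2}, each pair meets before time $t^{8/7}$ with probability $1/8+o(1)$, and before time $t/\log^3t$ with probability $o(1)$. When $X$ first meets $Y$, the independent walk $X'$ is at distance at least $\sqrt t/\log^2t$ from them, except with probability $o(1)$. So the probability that $X$ meets $Y$ and later meets $X'$, all before time $t^{8/7}$, is at most $1/64+o(1)$. There are four events of this type. Hence, with probability at least $1/16-o(1)$, the walks $X$ and $X'$ meet before either has met $Y$ or $Y'$, and at that moment $Y$ and $Y'$ are at distance at least $t^{1/3}$ from them.

On this event, the coalescing walkers from $x$ and $x'$ are at a common site $w$. Those from $y$ and $y'$ are at sites $v$ and $v'$, possibly equal, at distance at least $t^{1/3}$ from $w$. We have
\[
2\cdot\one\{X^w_T\neq X^v_T,\ X^w_T\neq X^{v'}_T\}\geq\one\{X^w_T\neq X^v_T\}+\one\{X^w_T\neq X^{v'}_T\}-\one\{X^v_T\neq X^{v'}_T\}.
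\]
By~\eqref{eq-q3}, the mean of the right side, multiplied by $\log T$, tends to $b(v-w)+b(v'-w)-b(v-v')$. Since $|v-v'|\leq2\max(|v-w|,|v'-w|)$, this is at least $\frac23\log t-C$. We conclude by the strong Markov property and Fatou's lemma.
\end{proof}

\begin{prop}\label{pr-plane}
There exists $k_0$ such that, if $k\geq k_0$ and $K$ is contained in a $k$-cube, then
\[
\P\bigl(E_{r_k^{3/2}}(K)\bigr)\leq C8^{-k}\Cp(K).
\]
\end{prop}

\begin{proof}
\emph{One scale.} Let $K$ be a non-empty subset of a $k$-cube $Q$. Set $r=r_k$ and $t=r^{3/2}$. Let $G(K)$ be the event that
\begin{itemize}
\item the walkers started within distance 1 of $Q$ stay within $r/3$ of $Q$ up to time $t$, and
\item $|X^x_t-X^y_t|>r^{1/8}$ for some $x\in K$ and some neighbour $y$ of $x$.
\end{itemize}
We have $\P(E_t(K))\geq c8^{-k}$ by~\eqref{eq-q1}, and $\P(E_t(K)\setminus G(K))\leq Cr^{-1/5}$ by Lemma~\ref{le-isol}. Apply the Markov property at time $t$. By~\eqref{eq-q1}, we get $h(K)\geq c8^k\P(G(K))$. By Corollary~\ref{co-ball}, we get $h(K)\leq C\,\E[\log(2+W);E_t(K)]$, where $W$ is the diameter at time $t$ of the above set of walkers. The values $W>2r$ contribute $o(1)$ as $k\to\infty$. So, for $k\geq k_0$,
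\begin{equation}\label{eq-h}
h(K)\asymp8^k\,\P(E_t(K))\asymp8^k\,\P(G(K)),\qquad\text{and in particular }0<h(K)\leq C_08^k.
\end{equation}

\emph{From one scale to the next.} Colour the $k$-cube $r_k(z+[0,1)^2)$ by the class of $z$ modulo 2. There are four colours. Let $k\geq k_0$, let $K$ be a non-empty subset of a $(k+1)$-cube, and let $Q_i$ be the $k$-cubes meeting $K$. Set $K_i=K\cap Q_i$, $S=\sum_ih(K_i)$ and $w_i=h(K_i)/S$. Let $f$ be the sum of $w_iw_j$ over the ordered pairs of distinct cubes of the same colour. We claim that
\begin{equation}\label{eq-rec}
1/h(K)\geq1/S+c8^{-k}f.
\end{equation}
If $S\geq2C_08^{k+1}$, this follows from $h(K)\leq C_08^{k+1}$ and $f\leq1$. Otherwise, pick a colour which contributes at least $f/4$ to $f$. The events $G(K_i)$ of this colour depend on disjoint sets of arrows. By~\eqref{eq-h}, their probabilities are at least $u_i=c8^{-k}h(K_i)$, and we may take $c$ so small that $\sum_iu_i\leq1/2$. So at least two of them occur with probability at least
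\[
\frac12\sum_{i<j}u_iu_j\geq c8^{-2k}S^2f,
\]
the sum being over the chosen colour. When this happens, Lemma~\ref{le-four} applies at time $r_k^{3/2}$ to two separated pairs, one from each cube. Now $\P(E_T(K))$ is at most $\sum_i\P(E_T(K_i))$ minus the probability that at least two of the $E_T(K_i)$ occur. By Fatou's lemma, $h(K)\leq S-c8^{-k}S^2f$. This implies~\eqref{eq-rec}.

\emph{A measure of small energy.} Let $K$ be a non-empty subset of an $m$-cube, $m\geq k_0$. For each $l$-cube $Q$ meeting $K$, with $k_0\leq l\leq m$, define a probability measure $\mu_Q$ on $K\cap Q$. It is any Dirac mass if $l=k_0$. Otherwise it is $\sum_iw_i\mu_{Q_i}$, with the weights associated above with $K\cap Q$. Let $f_k(\mu)$ be the sum of $\mu(Q')\mu(Q'')$ over the ordered pairs of distinct $k$-cubes which have the same colour and lie in the same $(k+1)$-cube. For $C'$ large enough,
\[
a_{k_0}(\mu_Q)+\sum_{k_0\leq k<l}8^{-k}f_k(\mu_Q)\leq C'/h(K\cap Q).
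\]
Indeed, this holds for $l=k_0$ by~\eqref{eq-h}. If it holds for $l$, then the left side for $l+1$ is at most $C'/S+8^{-l}f$, and~\eqref{eq-rec} applies.

Let $\mu$ be the measure obtained for $l=m$, and let $F=\sum_{k=k_0}^m8^{-k}a_k(\mu)$. The Cauchy--Schwarz inequality over the four colours gives $a_{k+1}\leq4(a_k+f_k)$. Hence
\[
F\leq a_{k_0}(\mu)+\frac12F+\frac12\sum_{k_0\leq k<m}8^{-k}f_k(\mu),
\]
and $F\leq2C'/h(K)$. We have $a_k\leq a_{k_0}$ for $k<k_0$ and $a_k=a_m$ for $k>m$, so $\cE(\mu)\leq CF$ by~\eqref{eq-energy}. Thus $h(K)\leq C\Cp(K)$, and~\eqref{eq-h} completes the proof.
\end{proof}

Let $U$ be thin, and let $K_n=U\cap\Sh_n$, with $n\geq k_0$ and $K_n\neq\varnothing$. Let $S$ be the sum of $\Cp(K_n\cap Q)$ over the $n$-cubes $Q$. Mix the optimal measures of the sets $K_n\cap Q$ with weights proportional to their capacities. By~\eqref{eq-energy}, the mixture has energy at most $C(1/S+8^{-n})$. Hence $\min(S,8^n)\leq C\Cp(K_n)$. On $V(K_n)$, either a walker from $K_n$ reaches the origin before time $r_n^{3/2}$, or a site of $K_n$ is still split at that time. By Proposition~\ref{pr-plane},
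\[
\P(V(K_n))\leq Cr_{n+1}^2e^{-c\sqrt{r_n}}+C\min(1,8^{-n}S)\leq Cr_{n+1}^2e^{-c\sqrt{r_n}}+Cg(r_n)\Cp(K_n).
\]
This is summable. By Section~\ref{sse-split}, a planar configuration with a thin pairing is transient.

\section{\bf The other configurations are recurrent}\label{se-rec}

Fix $A$. Until Section~\ref{sse-line}, we assume that $d\geq2$.

\subsection{Switches}

\begin{defi}
A \emph{switch} of centre $x$ and radius $s\geq1$ consists of a deterministic time $\tau\leq s$, two random arrow configurations $\omega^0,\omega^1$ in $B(x,s)\times[0,\tau]$, each with the Poisson law, and a set $D\subset B(x,s)$ determined by $(\omega^0,\omega^1)$, such that:
\begin{itemize}
\item $D$ is empty or consists of two points at distance at least $s^{1/64}$, and $\P(D\neq\varnothing)\geq c_0$;
\item if $D\neq\varnothing$ then, whatever the arrows outside $B(x,s)$, the two values of $\eta^A_\tau$ obtained from $\omega^0$ and $\omega^1$ have symmetric difference $D$.
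\end{itemize}
\end{defi}

The constant $c_0>0$ depends only on $d$, and is given by the following construction. Every $x\in A$ is the centre of a \emph{small switch}, with $s=\tau=1$. Fix a neighbour $y$ of $x$, and take $\omega^0$ and $\omega^1$ independent. Set $D=\{x,y\}$ if $\omega^0$ is empty and $\omega^1$ consists of a single arrow from $x$ to $y$. Set $D=\varnothing$ otherwise. In the first case no other walker can reach $x$, so the arrow affects $X^x$ only.

For $d\geq3$ we use only small switches. In the plane, isolated odd clusters provide large ones.

\begin{lemm}\label{le-large}
Let $d=2$. There exists $\rho_0\geq2$ with the following property. Let $\rho\geq\rho_0$, and let $O\subset A$ have odd cardinality, diameter at most $\rho^{5/4}$, and distance more than $\rho$ to $A\setminus O$. Then each $x\in O$ is the centre of a switch of radius $\rho^2$.
\end{lemm}

\begin{proof}
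Set $\Lambda=B(x,\rho^2)$, $t=\rho^{3/2}$, $\ell=\rho^{1/8}$ and $\tau=t+\ell$. Sample $\omega^0$. Suppose that the walkers from $O$ stay within $\rho/4$ of $O$ up to time $t$. The set $\eta^O_t$ is odd, hence non-empty. Let $z$ be its first point in lexicographic order, and obtain $\omega^1$ by resampling the arrows in $B(z,\ell/2)\times(t,\tau]$. In the opposite case, set $\omega^1=\omega^0$. The resampled region depends only on the arrows up to time $t$, so $\omega^1$ has the Poisson law.

With probability tending to 1 as $\rho\to\infty$, all of the following hold.
\begin{enumerate}
\item Under $\omega^0$, no walker started in $\Lambda\times[0,\tau]$, and stopped on leaving $\Lambda$, moves by more than $\rho/4$ before time $\tau$.
\item The points of $\xi^O_t$ are at mutual distances more than $\ell$. Under $\omega^0$, each of them moves by less than $\ell/4$ during $[t,\tau]$.
\item Under $\omega^1$, the walker from $(z,t)$ moves by less than $\ell/4$ during $[t,\tau]$. Its final positions $u$ under $\omega^0$ and $v$ under $\omega^1$ satisfy $|u-v|\geq\ell^{1/4}=(\rho^2)^{1/64}$.
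\end{enumerate}
For (1), take a union bound over the first arrow used; the mean number of arrows is $\tau|\Lambda|$. For (2), use Lemma~\ref{le-isol}. For (3), use~\eqref{eq-heat} conditionally on $\omega^0$.

Set $D=\{u,v\}$ on this event, and $D=\varnothing$ otherwise. By (1), under $\omega^0$, the walkers from $A\setminus O$ stay at distance more than $3\rho/4$ from $O$, even if they enter $\Lambda$ from outside. With (2), this shows that the only walkers from $A$ which meet the resampled region are those at $z$ at time $t$. Their number is odd, so $\eta^A_\tau$ changes by $D$.
\end{proof}

Consider finitely many independent switches, indexed by $i$, whose balls $B(x_i,s_i)$ are disjoint. Take independent fair bits $\beta_i$. Use the arrows $\omega_i^{\beta_i}$ in $B(x_i,s_i)\times[0,\tau_i]$, and independent Poisson arrows elsewhere. The resulting configuration has the Poisson law. Fix a large $N$. Let $H_i$ be the event that $D_i\neq\varnothing$ and that, at some time $t\geq\max(N,\tau_i)$, exactly one of the two walkers started from $D_i$ at time $\tau_i$ is at the origin.

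\begin{lemm}\label{le-switch}
We have $\P(0\in\eta^A_t\text{ for some }t\geq N)\geq\frac12\,\P\bigl(\bigcup_iH_i\bigr)$.
\end{lemm}

\begin{proof}
Number the switches so that $\tau_1\geq\tau_2\geq\cdots$. On $H_i$, let $T_i$ be the first time $t$ as above. The event $H_i\setminus\bigcup_{j<i}H_j$ and the time $T_i$ depend only on $D_1,\dots,D_i$ and on the arrows after time $\tau_i$. So they do not depend on $\beta_i$. On this event, changing $\beta_i$ changes $\eta^A_{\tau_i}$ by $D_i$. By~\eqref{eq-add}, it changes the state of the origin at time $T_i$. The origin is thus occupied at that time with conditional probability $1/2$.
\end{proof}

\subsection{Two moments}
Set $R_i=|x_i|+s_i$ and $\delta_{ij}=|x_i-x_j|+s_i+s_j$.

\begin{lemm}\label{le-mom}
If $N$ is large enough, then for all $i,j$, possibly equal, and all $R\geq\max(R_i,N)$,
\[
\P(H_i)\geq c\,\frac{g(R)}{g(s_i)},\qquad\P(H_i\cap H_j)\leq C\,\frac{g(\delta_{ij})\,\bigl(g(R_i)+g(R_j)\bigr)}{g(s_i)\,g(s_j)}.
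\]
\end{lemm}

\begin{proof}
The arrows after time $\tau_i$ are independent of $D_i$. For the lower bound, it is therefore enough to consider two independent walks $X,Y$ started from a non-empty value of $D_i$.

\smallskip

\emph{Lower bound, $d\geq3$.} The walks have a positive probability of never meeting. So, for a large constant $\lambda$, with probability at least $c$, they have not met at time $R^2$ and $|X_{R^2}|\leq\lambda R$. Let $F$ be the event that $X$ visits the origin during $[2R^2,3R^2]$. By~\eqref{eq-heat} and transience, $F$ has probability at least $cg(R)$ given such a past, and $\P(F)\leq Cg(R)$. Given a path $X$ with at most $4R^2$ jumps before time $3R^2$, the probability that $Y$ meets it during $[R^2,3R^2]$ is at most $CR^2R^{-d}$. Hence $F$ occurs without a meeting with probability at least $cg(R)-Cg(R)^2-Ce^{-cR^2}$.

\smallskip

\emph{Lower bound, $d=2$.} Let $t=R^4$. By~\eqref{eq-q1}, the walks have not met at time $t$ with probability at least $cg(R)/g(s_i)$. Except with probability $O(t^{-0.1})=o(g(R))$, they are then at distance at least $t^{0.45}$ from each other and at most $t^{0.55}$ from the origin. Wait for a further time $t^2$. By~\eqref{eq-q2}, they do not meet with probability at least $0.45-o(1)$. They both avoid the origin with probability at most $0.55^2+o(1)$. The difference is larger than $0.1$.

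\smallskip

\emph{Upper bound, $d\geq3$.} The switches are small. So it suffices to show that the walkers from two sites $x$ and $y$ both visit the origin with probability at most $Cg(x-y)(g(x)+g(y))$. For two independent walks, this probability is at most $Cg(x)g(y)$, which obeys the bound since $|x-y|\leq2\max(|x|,|y|)$. It remains to add the probability that the walkers meet and visit the origin afterwards. By~\eqref{eq-heat}, it is at most
\[
C\sum_zg(z)\int_0^\infty P_t(z-x)P_t(z-y)\,dt\leq C\sum_zg(z)\bigl(1+|x-y|+|z-x|\bigr)^{2-2d}.
\]
Each of the regions $|z|\geq|x|/2$ and $|z|<|x|/2$ contributes at most $Cg(x-y)g(x)$.

\smallskip

\emph{Upper bound, $d=2$.} Consider all the walkers started from $B(x_i,s_i)$ at time $\tau_i$. Let $H_i'\supset H_i$ be the event that one of them visits the origin before they have all coalesced. For $r\geq2s_i$, let $\cA_i(r)$ be the event that the conclusion of Corollary~\ref{co-ball}, with $R=r$, fails for these walkers. For $r<2s_i$, let $\cA_i(r)$ be the sure event. Then $\cA_i(r)$ depends only on the arrows in $B(x_i,r)\times[0,r]$, and
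\[
\P(\cA_i(r))\leq Cg(r+s_i)/g(s_i),\qquad H'_i\subset\cA_i(r)\ \text{ if }r\leq|x_i|/3\text{ or }r<|x_i|.
\]
Taking $r=|x_i|/3$ settles the case $i=j$.

Let $i\neq j$, with $|x_i|\leq|x_j|$, and set $\delta=|x_i-x_j|$. We have $\max(s_i,s_j)<\delta\leq2|x_j|$, so $\delta\asymp\delta_{ij}$. If $\delta\geq|x_i|$, the bound follows from the independence of $\cA_i(|x_i|/3)$ and $\cA_j(\delta/3)$.

Assume now that $\delta<|x_i|$. The events $\cA_i(\delta/3)$ and $\cA_j(\delta/3)$ are independent and are determined by time $\delta$. Let $W$ be the largest distance from $x_i$ reached up to time $\delta$ by the walkers from $B(x_i,s_i)$. Given the arrows up to time $\delta$, the probability of $H_i'$ is at most $Cg(R_i)/g(W)$. This is trivial if $W\geq|x_i|$, and follows from Corollary~\ref{co-ball} otherwise. Thus
\[
\P(H_i\cap H_j)\leq Cg(R_i)\Bigl(\frac{\P(\cA_i(\delta/3))\,\P(\cA_j(\delta/3))}{g(2\delta)}+\E\bigl[1/g(W);\,W>2\delta\bigr]\Bigr).
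\]
The last expectation is at most $Ce^{-c\delta}$, so the bracket is at most $Cg(\delta)/(g(s_i)g(s_j))$.
\end{proof}

\subsection{Active balls}
For $d\geq3$, call \emph{active} the balls $B(x,1)$, $x\in A$.

For $d=2$, take $\rho_0$ from Lemma~\ref{le-large} and set $\rho_{k+1}=\rho_k^{5/4}$. Join two points of $A$ when their distance is at most $\rho_k$, and let $\cK_k(x)$ be the connected component of $x\in A$. Let $k(x)\leq\infty$ be the least $k$ such that $\cK_k(x)$ has diameter at most $\rho_{k+1}$ and even cardinality. Call \emph{active} the balls $B(x,\rho_k^2)$ such that $x\in A$, and $k=0$ or $k<k(x)$.

\begin{lemm}\label{le-active}
Let $U$ be the union of the active balls.
\begin{enumerate}
\item If $U$ is thin, then $A$ is thin when $d\geq3$, and $A$ has a thin pairing when $d=2$.
\item For each active ball $B=B(x,s)$, there is a finite non-empty family $I_B$ of switches, with disjoint balls and $|x_i-x|+s_i\leq s$, such that
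\begin{equation}\label{eq-active}
\frac1{|I_B|}\sum_{i\in I_B}g(|x_i-z|+s_i)^2\leq Cg(|x-z|+s)^2\qquad\text{for all }z.
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
Both statements are clear for $d\geq3$, so let $d=2$.

(1) Since $\Z^2$ is not thin, every $k(x)$ is finite. The even set $\cK_{k(x)}(x)$ lies in an active ball centred at $x$, because $\rho_{k+2}\leq\rho_k^2$. These sets cover $A$, and any two of them are nested or disjoint. Treat them by increasing cardinality. When one of them is reached, an even number of its points are still unpaired. Pair them by paths inside its active ball. All the paths lie in $U$.

(2) Let $s=\rho_k^2$. If $k=0$, take the small switch at $x$. Otherwise $k<k(x)$. If $\cK_k(x)$ has diameter at most $\rho_{k+1}$, then it is odd, and we take the single switch given by Lemma~\ref{le-large}. If not, a chain of points of $A$ with steps at most $\rho_k$ starts from $x$ and leaves $B(x,\rho_{k+1}/2)$. This ball then contains at least $s^{1/8}/2$ points of $A$. At least one ninth of them are congruent modulo 3, and we take the small switches at these points. Now~\eqref{eq-active} follows from~\eqref{eq-spread} if $|x-z|\leq2s$, and holds term by term otherwise.
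\end{proof}

\subsection{End of the proof for $d\geq2$}
By Lemma~\ref{le-active}, it suffices to show that $A$ is recurrent when $U$ is not thin. Fix a large $N$. The constants below do not depend on $N$.

Choose a finite set $J$ of integers of the same parity, with $r_n\geq3N$ for $n\in J$, such that $w:=\sum_{n\in J}g(r_n)\Cp(U\cap\Sh_n)\geq1$. Let $\mu=\sum_{n\in J}\Cp(U\cap\Sh_n)\,\mu_n$, where $\mu_n$ is a probability measure of least energy on $U\cap\Sh_n$. Points $y,y'$ in two different shells of $J$ satisfy $g(y-y')\leq Cg(y')$. Hence
\[
\sum_y\mu(y)g(y)\asymp w,\qquad\sum_{y,y'}\mu(y)\mu(y')g(y)g(y-y')\leq C(w+w^2).
\]
The probability measure $\pi$ proportional to $\mu(y)g(y)$ therefore satisfies
\begin{equation}\label{eq-martin}
\sum_{y,y'}\pi(y)\pi(y')\,\frac{g(y-y')}{g(y')}\leq C.
\end{equation}

Cover the support of $\pi$ by finitely many active balls. By Vitali's covering lemma, we may select disjoint ones so that each point $y$ of the support lies in the threefold enlargement of a selected ball $B_y$. We use all the switches of the selected balls. For two selected balls $B=B(x,s)$ and $B'=B(x',s')$, possibly equal, set
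\[
Z_B=\frac1{|I_B|}\sum_{i\in I_B}g(s_i)\one_{H_i},\qquad R_B=|x|+s,\qquad\delta_{BB'}=|x-x'|+s+s'.
\]
Since $R_{B_y}\geq|y|/3\geq N$, Lemma~\ref{le-mom} gives $\E Z_{B_y}\geq cg(R_{B_y})$. We also have
\begin{equation}\label{eq-ZZ}
\E[Z_BZ_{B'}]\leq Cg(\delta_{BB'})\bigl(g(R_B)+g(R_{B'})\bigr).
\end{equation}
Indeed, by Lemma~\ref{le-mom}, the left side is at most $C$ times the average of $g(\delta_{ij})(g(R_i)+g(R_j))$ over $I_B\times I_{B'}$. By~\eqref{eq-active} with $z=0$, the average of $g(R_i)^2$ is at most $Cg(R_B)^2$, and similarly for $B'$. Assume by symmetry that $s\geq s'$. Then $|x-x_j|+s\geq\delta_{BB'}/3$ for $j\in I_{B'}$. By~\eqref{eq-active} with $z=x_j$, the average of $g(\delta_{ij})^2$ is at most $Cg(\delta_{BB'})^2$. The Cauchy--Schwarz inequality gives~\eqref{eq-ZZ}.

Next, for $B=B_y$ and $B'=B_{y'}$,
\begin{equation}\label{eq-compare}
\frac{g(\delta_{BB'})}{g(R_{B'})}\leq C+C\,\frac{g(y-y')}{g(y')}.
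\end{equation}
If $|x'|\leq6s'$, this holds because $R_{B'}\leq7\delta_{BB'}$. Otherwise it holds because $R_{B'}\asymp|y'|$ and $|y-y'|\leq3\delta_{BB'}$.

Let $Z=\sum_y\pi(y)Z_{B_y}/g(R_{B_y})$. We have $\E Z\geq c$, and $\E Z^2\leq C$ by~\eqref{eq-martin}, \eqref{eq-ZZ} and~\eqref{eq-compare}. So $\P(\bigcup_iH_i)\geq(\E Z)^2/\E Z^2\geq c$. By Lemma~\ref{le-switch}, the origin is occupied at some time $t\geq N$ with probability at least $c/2$. Let $N\to\infty$. By Lemma~\ref{le-01}, the configuration $A$ is recurrent.

\subsection{Dimension one}\label{sse-line}
Identify the edges of $\Z$ with their midpoints. Paint them in two colours, so that the colour changes exactly at the points of $A$. At an arrow from $x$ to $y$, let the edge $\{x,y\}$ take the colour of the other edge at $x$. At all times, $\eta^A_t$ is the set of sites where the colour changes. Tracing back the colour of an edge gives a simple random walk of rate 1 on the edges, run backwards in time.

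Assume that $A$ has no thin pairing. Then $\sum_{e\in J}1/|e|=\infty$ for each of the two initial colour classes $J$. Otherwise the components of $J$ would be finite intervals, and would form a thin pairing of $A$.

Fix a class $J$ and set $J_n=\{e\in J : 2^n\leq|e|<2^{n+1}\}$. Let $F_n$ be the event that the backward walk started from the edge $1/2$ at time $4^n$ ends in $J_n$ at time 0, and stays in the region
\[
\{(e,t) : |e|\leq2^{n+2},\ t\leq4^n\}\setminus\{(e,t) : |e|\leq2^{n-1},\ t\leq4^{n-1}\}.
\]
For large $n$, it stays in this region and ends at a given $e\in J_n$ with probability at least $c2^{-n}$. To see this, use the invariance principle to bring the walk near $e$ at time $\varepsilon4^n$, for a small constant $\varepsilon$. Then use the local limit theorem and the reflection principle. It follows that $\sum_n\P(F_n)=\infty$.

The event $F_n$ depends only on the arrows carried by the edges of its region. Regions whose indices differ by at least 3 are disjoint. By the Borel--Cantelli lemma along a residue class modulo 3, infinitely many $F_n$ occur. So the edge $1/2$ takes both colours at arbitrarily large times. Each change of colour requires a particle at 0 or at 1, and $A$ is recurrent by Lemma~\ref{le-01}. Theorem~\ref{th-main} is proved. \qed

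\section{\bf Graphs of bounded degree}

Small switches do not use the geometry of the lattice. Consider an infinite connected graph of bounded degree, with arrows of rate 1 on each oriented edge. By~\cite[Theorem 2]{BFGJK}, the coalescing walks started from all the vertices a.s.\ occupy every vertex at arbitrarily large times.

\begin{prop}\label{pr-graph}
On such a graph, every configuration $A$ with finite complement is recurrent.
\end{prop}

\begin{proof}
Fix a vertex $o$ and condition on the arrows after time 1. For $t\geq1$, let $\zeta_t$ be the set of vertices whose walker, started at time 1, is at $o$ at time $t$. The union of the $\zeta_t$ over a bounded time interval is finite. Their union over all $t$ is infinite. If the graph is recurrent, this is because every walker visits $o$. If it is transient, each walker eventually leaves $o$, and we use the result just quoted.

A finite set is determined by its edge boundary, so the union of the boundaries of the $\zeta_t$ is infinite too. We can thus choose times $t_n\uparrow\infty$ and edges $\{x_n,y_n\}$, with $x_n\in A$, such that the $n$-th edge is in the boundary of $\zeta_{t_n}$ but not in that of $\zeta_{t_m}$ for $m<n$. We can also require that the unit balls around the $x_n$ be disjoint.

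Generate the arrows before time 1 with a small switch on each of these edges. A.s., $D_n\neq\varnothing$ for infinitely many $n$. Keep only these indices, and condition on everything but their bits. The state of $o$ at time $t_n$ is the parity of $|\eta^A_1\cap\zeta_{t_n}|$. It equals $\beta_n$ plus a function of the bits $\beta_m$, $m<n$, modulo 2. These states are therefore independent fair bits, and infinitely many of them equal 1.
\end{proof}

\subsection*{Conclusion}
Theorem~\ref{th-main} concerns the simple symmetric walk, whereas the sufficient condition of~\cite{Ar83} holds for a general step distribution. Which configurations are recurrent when the walk has a drift or heavy tails? Our estimates rely on diffusive scaling and do not cover these cases.

\end{document}
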